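# A short disproof of the Borovik–Khukhro conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *c-dimension* $\operatorname{cdim}G$ of a group $G$ is the largest length of a strict chain of centralizers in $G$. Write $F(G)$ for the Hirsch–Plotkin radical (the Fitting subgroup if $G$ is finite), $F_i(G)$ for its iterates, $E(G)$ for the layer, and $F^*(G)=F(G)E(G)$. Let $S(G)$ be the preimage in $G$ of $F^*(G/F(G))$. The functions $\Omega$ and $\omega$ count prime factors with and without multiplicity.

The Borovik–Khukhro conjecture [Kh] makes two assertions about a locally finite group $G$ of c-dimension $k$:

1. the number of nonabelian composition factors of $G$ is $k$-bounded;
2. $G/S(G)$ has an abelian subgroup of $k$-bounded index.

**Known results.** Khukhro [Kh] proved the soluble case, and Buturlakin and Vasil'ev [BuV] proved (1). Buturlakin, Revin and Vasil'ev [BRV] disproved (2). For each $n$ they constructed finite groups of bounded c-dimension with $G/S(G)\cong Sp_{2n}(r)$ for infinitely many primes $r$. Their bound for $n=1$ is $50$. They also proved a weaker form of (2) for finite groups. Buturlakin [Bu] extended that result to locally finite groups; see also [BK].

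I know of no disproof other than that of [BRV]. It uses the structure and splitting of automorphism groups of extraspecial groups, the extension of their representations to the symplectic group, and an almost-prime theorem quoted from Alladi, Solomon and Turull [AST].

**What is new.** An ordinary wreath product suffices.

**Theorem 1.** *Let $n\ge1$ and let $r$ be an odd prime. Let $A=U\rtimes Sp_{2n}(r)$ act on $U=\mathbb F_r^{2n}$ by affine maps, and let $G_{n,r}=C_2\wr A$ be the permutational wreath product.*

*(a) $G_{n,r}/S(G_{n,r})\cong Sp_{2n}(r)$, and every abelian subgroup of this quotient has index at least $r$.*

*(b) For each $n$, $\operatorname{cdim}G_{n,r}$ is bounded as $r$ ranges over a suitable infinite set of primes. For $n=1$ the bound can be taken to be $48$.*

*In particular, statement (2) is false.*

Sections 2 and 3 contain the whole proof. Like [BRV], we bound centralizer chains by counting prime factors. However, the extraspecial groups and all the representation theory disappear. The almost-prime theorem is proved by a short second-moment computation, without any general sieve theorem. The only deep input is the classical Bombieri–Vinogradov theorem.

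Sections 4 and 5 are independent of this proof. Section 4 gives a short proof of the other theorem of [BRV].

**Theorem 2** ([BRV]). *Let $G$ be finite of c-dimension $k$, and put $\bar G=G/F_3(G)$. Then $\bar G/E(\bar G)$ has an abelian subgroup of $k$-bounded index.*

Section 5 proves the following result, which appears to be new. It shows that every disproof by finite groups yields an almost-prime theorem for shifted primes. So a different choice of finite groups cannot remove the arithmetic.

**Theorem 3.** *Let $G_1,G_2,\dots$ be finite groups of c-dimension at most $k$. Suppose that the least index of an abelian subgroup of $G_j/S(G_j)$ tends to infinity. Then for large $j$ there are primes $r_j$ dividing $|G_j|$ with $r_j\to\infty$ and $\omega(r_j-1)\le k+2$.*

## 2. Proof of Theorem 1

Write $G=G_{n,r}=V\rtimes A$, where $V=C_2^{\,U}$ is the base group.

**Part (a).** The subgroup $U$ is an abelian minimal normal subgroup of $A$, so $F^*(A)$ contains and centralizes it. Since $C_A(U)=U$, we get $F^*(A)=U$. Hence $V\le F(G)\le VU$.

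Elements of odd order in the nilpotent group $F(G)$ centralize the $2$-group $V$, whereas $U$ acts faithfully on $V$. So $F(G)=V$, $S(G)=VU$ and $G/S(G)\cong Sp_{2n}(r)$.

An element of order $r$ acts trivially on any set of fewer than $r$ points. Therefore a subgroup of $Sp_{2n}(r)$ of index less than $r$ contains all transvections, and is not abelian.

**Part (b).** Let $l(A)$ be the largest length of a chain of subgroups of $A$. We first show that
$$\operatorname{cdim}G\le 2\,l(A)\le 2\,\Omega(|A|).\tag{2.1}$$
This observation comes from [BRV]. The second inequality is Lagrange's theorem.

For the first, let $C_0<\dots<C_k$ be centralizers and put $D_i=C_G(C_i)$, so that $C_i=C_G(D_i)$. As $V$ is abelian, $C_i\cap V=C_V(D_iV)$. If both $C_iV=C_{i+1}V$ and $D_iV=D_{i+1}V$, then $C_i$ and $C_{i+1}$ have the same image in $A$ and the same intersection with $V$, which is impossible. So at each step either $C_iV/V$ grows or $D_iV/V$ shrinks. This proves (2.1).

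We prove the following in Section 3.

**Proposition 4** (first proved in [AST]). *For each $m\ge2$, $\Omega(r^m-1)$ is bounded on an infinite set of primes $r$.*

Take $m=2\cdot n!$. Since $|A|=r^{n^2+2n}\prod_{i=1}^n(r^{2i}-1)$, inequality (2.1) gives
$$\operatorname{cdim}G\le 2\bigl(n^2+2n+n\,\Omega(r^m-1)\bigr),$$
which is bounded for infinitely many $r$. The constant $48$ is checked at the end of Section 3. ∎

## 3. Proof of Proposition 4

Let $\Pi$ be the number of primes in $(x/2,x]$, so that $\Pi\gg x/\log x$. Put
$$\Delta(q)=\max_{(b,q)=1}\Bigl|\#\{\text{primes } r\in(x/2,x]: r\equiv b \ (\mathrm{mod}\ q)\}-\frac{\Pi}{\varphi(q)}\Bigr|.$$
The **Bombieri–Vinogradov theorem** [IK, Theorem 17.1] gives, for fixed $\theta<1/2$ and $J,K\ge1$,
$$\sum_{q\le x^\theta}K^{\omega(q)}\Delta(q)\ll \frac{x}{(\log x)^J}.\tag{3.1}$$
The usual statement has $K=1$. The general case follows by Cauchy–Schwarz, because $\Delta(q)\ll x/\varphi(q)$ and $\sum_{q\le x}K^{2\omega(q)}/\varphi(q)\ll(\log x)^{K^2}$.

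We use a weight of Selberg's $\Lambda^2\Lambda^-$ type (see [FI, Chapter 7]), written in an orthogonal basis. The letter $\ell$ denotes a prime.

### Step 1: Reduction

Fix a prime $a>2m$ and put $c=a^m-1$ and $W=(2m)!\,c^2$. Then $(a,W)=1$. If $r\equiv a\pmod W$, then $r^m-1=cu$ with $u\equiv1\pmod{(2m)!\,c}$, so $u$ is coprime to $W$.

Let $z$ be large, put $x=z^{8m+3}$, and let $P$ be the product of the primes $\ell\le z$ not dividing $W$. It suffices to find a prime $r$ with
$$x/2<r\le x,\qquad r\equiv a \pmod W,\qquad (r^m-1,P)=1.\tag{3.2}$$
Indeed, all prime factors of $u$ then exceed $z$, so $\Omega(r^m-1)\le\Omega(c)+m(8m+3)$.

### Step 2: A weight with positive mean

For $d\mid P$, let $X_d(b)$ be the indicator of the condition $d\mid b^m-1$. Choose $b$ uniformly from $(\mathbb Z/P\mathbb Z)^\times$. By the Chinese remainder theorem the $X_\ell$ are independent. Their means satisfy
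$$g(\ell):=\mathbb E X_\ell\le \frac m{\ell-1}\le\frac12 .$$
Put
$$h(\ell)=\frac{g(\ell)}{1-g(\ell)},\qquad \xi_\ell=h(\ell)-(1+h(\ell))X_\ell,$$
and extend $g,h,\xi$ multiplicatively to the divisors of $P$. Each $\xi_\ell$ has mean $0$ and variance $h(\ell)$. So the $\xi_d$ are orthogonal, with $\mathbb E\,\xi_d^2=h(d)$.

Set
$$H=\sum_{d\mid P}h(d)=\prod_{\ell\mid P}(1+h(\ell)),\qquad B=\sum_{\ell\mid P}g(\ell)\log\ell .$$
Mertens' estimates give $H\ll(\log z)^{2m}$ and $B\le m\log z+O(1)$. The multiples of $\ell$ contribute $g(\ell)H$ to the sum defining $H$. Hence $\sum_{d\mid P}h(d)\log d=HB$.

Now define
$$T=2m\log z,\qquad y(d)=\max(T-\log d,\,0),$$
$$Q=\sum_{d\mid P}y(d)\xi_d,\qquad w=\Bigl(1-\sum_{\ell\mid P}X_\ell\Bigr)Q^2 .$$
Note that $w(b)>0$ forces $(b^m-1,P)=1$. By orthogonality and Cauchy–Schwarz, and since $T>B$,
$$\mathbb E\,Q^2=\sum_{d\mid P} h(d)y(d)^2\ge\frac1H\Bigl(\sum_{d\mid P} h(d)y(d)\Bigr)^2\ge H(T-B)^2 .$$

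When $X_\ell=1$ we have $\xi_\ell=-1$, and therefore $Q=\sum_{d\mid P/\ell}(y(d)-y(d\ell))\xi_d$. This sum is independent of $X_\ell$, and its coefficients lie in $[0,\log\ell]$. Thus
$$\mathbb E\,X_\ell Q^2\le g(\ell)H(\log\ell)^2 .$$
Combining the two estimates gives, for large $z$,
$$\mathbb E\,w\ge H\bigl((T-B)^2-B\log z\bigr)\ge H\bigl((m^2-m)(\log z)^2-O(\log z)\bigr)\ge1 .$$

### Step 3: Passing to primes

Expanding the products $\xi_d$ gives $Q=\sum_{e\mid P}\lambda_eX_e$, where
$$|\lambda_e|=\prod_{\ell\mid e}(1+h(\ell))\sum_{f\mid P/e}h(f)\,y(ef)\le TH,$$
and $\lambda_e=0$ for $e>z^{2m}$. Since $X_eX_f=X_{\operatorname{lcm}(e,f)}$, and a squarefree $d$ has $8^{\omega(d)}$ triples of divisors, we obtain
$$w=\sum_{d\mid P,\ d\le z^{4m+1}}\gamma_dX_d,\qquad|\gamma_d|\le 8^{\omega(d)}(TH)^2 .$$

Let $\mathcal R$ be the set of primes $r\in(x/2,x]$ with $r\equiv a\pmod W$. The further condition $X_d(r)=1$ selects $g(d)\varphi(d)\le m^{\omega(d)}$ reduced classes modulo $Wd$. Hence
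$$\Bigl|\sum_{r\in\mathcal R}X_d(r)-\frac{\Pi}{\varphi(W)}\,\mathbb E X_d\Bigr|\le m^{\omega(d)}\Delta(Wd).$$
Multiplying by $\gamma_d$ and summing, we get
$$\sum_{r\in\mathcal R}w(r)\ \ge\ \frac{\Pi}{\varphi(W)}-(TH)^2\sum_{q\le Wz^{4m+1}}(8m)^{\omega(q)}\Delta(q).$$

We have $(4m+1)/(8m+3)<1/2$, and $TH$ is at most a fixed power of $\log x$. By (3.1), the right side is positive for large $z$. So $w(r)>0$ for some $r\in\mathcal R$, and this prime satisfies (3.2). ∎

### The constant 48

Take $n=1$, $m=2$ and $a=5$, so that $W=24^3$ and $x=z^{19}$. For a prime as in (3.2), the integers $(r-1)/4$ and $(r+1)/6$ are less than $z^{19}$ and have no prime factor up to $z$. Hence $\Omega(r\pm1)\le20$.

By Dickson's theorem [Hu, II.8.27], every proper subgroup of $PSL_2(r)$ has order dividing one of $r(r-1)/2$, $r-1$, $r+1$, $24$, $60$. So $l(PSL_2(r))\le21$ and $l(A)\le 3+21=24$. Now (2.1) gives $\operatorname{cdim}G_{1,r}\le48$. This completes the proof of Theorem 1.

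*Remark.* Heath-Brown [BLS, Appendix] proved that $\Omega(r^2-1)\le11$ for infinitely many primes $r\equiv5\pmod{72}$. For such $r>5$ we have $3\le\Omega(r\pm1)\le8$, and the same count gives $\operatorname{cdim}G_{1,r}\le24$.

## 4. Proof of Theorem 2

From now on $G$ is finite with $\operatorname{cdim}G\le k$, and "bounded" means bounded in terms of $k$. Call a group *almost abelian* if it has an abelian subgroup of bounded index. A finite group has *rank* at most $d$ if all its subgroups are $d$-generated. As in [BRV], we start from the soluble case.

**Khukhro's theorem** [Kh, Theorem 1]. *If $K$ is finite and soluble with $\operatorname{cdim}K\le k$, then $K/F(K)$ has bounded rank and $K/F_2(K)$ is almost abelian. In particular, $|K/F_3(K)|$ is bounded.*

Every soluble section $M/N$ of $G$ is the image of a soluble subgroup of $G$. Indeed, a minimal supplement $K$ to $N$ in $M$ satisfies $K\cap N\le\Phi(K)$. So Khukhro's conclusions hold for all soluble sections of $G$. This device is used for derived length in [BK].

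**Lemma 5.** *Let $D=S_1\times\dots\times S_s$ be a section of $G$, with each $S_i$ nonabelian simple. Then $s$ is bounded, and $\operatorname{Out}(D)$ has an $s$-generated abelian subgroup of bounded index.*

*Proof.* By the Feit–Thompson theorem, $S_i$ contains an involution. By the Baer–Suzuki theorem, two of its conjugates generate a group that is not a $2$-group. So $S_i$ contains a dihedral group of order twice an odd prime. The product $K$ of these dihedral groups has $K/F(K)\cong C_2^{\,s}$. Hence $s$ is bounded.

If $S_i$ is $PSL_n(q)$ or $PSU_n(q)$, then it contains $\mathrm{Alt}_n$ as permutation matrices, and so it contains $\mathrm{Alt}_5^{\lfloor n/5\rfloor}$. By the first paragraph, $n$ is bounded.

By the classification of finite simple groups, $\operatorname{Out}(S_i)$ has a cyclic subgroup of index at most $2n$ in these two cases, and at most $24$ in all others (see [GLS, Theorem 2.5.12] for Lie type). Finally, $\prod_i\operatorname{Out}(S_i)$ has index at most $s!$ in $\operatorname{Out}(D)$. ∎

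An automorphism of a perfect group that is trivial modulo the centre is trivial. So for any quotient $X$ of $G$, with $E=E(X)$,
$$X/EC_X(E)\ \text{ embeds in }\ \operatorname{Out}(E/Z(E)).\tag{4.1}$$

*Proof of Theorem 2.* Put $E=E(\bar G)$ and $C=C_{\bar G}(E)$. The normal subgroup $C$ has no components, so $F^*(C)\le F(\bar G)=F_4(G)/F_3(G)$. This group has bounded order by Khukhro's theorem applied to $F_4(G)$. Since $F^*(C)$ contains its centralizer in $C$, the order of $C$ is bounded.

By (4.1) and Lemma 5, $\bar G/E$ has a subgroup $M$ of bounded index that contains $EC/E$ and is abelian and boundedly generated modulo $EC/E$. Thus $M$ is boundedly generated and $|M'|$ is bounded. Each generator has at most $|M'|$ conjugates in $M$, so $Z(M)$ has bounded index. ∎

## 5. Proof of Theorem 3

We use this consequence of Larsen and Pink [LP, Theorem 0.2]:

> For a prime $p$, every nonabelian composition factor of a subgroup of $GL_d(p)$ either has $d$-bounded order or is of Lie type in characteristic $p$.

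Let $G=G_j$ with $j$ large. Put $X=G/F(G)$, $F=F(X)$, $E=E(X)$ and $Y=C_X(E)$. Then $C_Y(F)\le F\le Y$.

Let $K$ be a soluble subgroup of $G$ containing $F_2(G)$. Then
$$F(K)\cap F_2(G)=F(G),\tag{5.1}$$
so $F(K)$ centralizes $F$. If also $K/F(G)\le Y$, it follows that $F(K)=F(G)$. By Khukhro's theorem, all soluble subgroups of $Y$ therefore have rank at most some $d=d(k)$.

### Step 1: Finding the prime

Let $C$ be the intersection of the centralizers in $X$ of the chief factors of $X$ below $F$. Then $FE\le C$. The normal subgroup $C\cap Y$ acts nilpotently on $F$, with kernel inside $F$. It is therefore nilpotent, so $C\cap Y=F$.

Consequently $C\cap EY=FE$, and $G/S(G)=X/FE$ embeds in $X/C\times X/EY$. The second factor is almost abelian by (4.1) and Lemma 5. So the least index of an abelian subgroup of $X/C$ tends to infinity with $j$.

The soluble radical $R$ of $X/C$ is almost abelian. To see this, take a soluble subgroup $K\ge F_2(G)$ of $G$ mapping onto $R$. By (5.1), $F$ embeds $K$-equivariantly in $F_2(K)/F(K)$, so $F_2(K)$ acts nilpotently on $F$. Its image in $X/C$ is subnormal, so by Clifford's theorem it acts trivially on every chief factor below $F$. Hence $R$ is a quotient of the almost abelian group $K/F_2(K)$.

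It follows that $|(X/C)/R|\to\infty$. This quotient acts faithfully on its socle, which has boundedly many simple factors by Lemma 5. So $X/C$ has a nonabelian composition factor $L_0$ whose order tends to infinity.

This $L_0$ is a composition factor of $X/C_X(M)$ for some chief factor $M$ below $F$. The group $M$ is an elementary abelian $r$-group of rank at most $d$, so $r\to\infty$. By Larsen–Pink, $L_0$ is of Lie type in characteristic $r$. It therefore has a section $L=PSL_2(r)$.

### Step 2: A subgroup covering $L$

As $X/EY$ is almost abelian and $E$ centralizes $M$, the group $L_0$ is also a composition factor of $Y/C_Y(M)$. Choose $H\le Y$ minimal such that $H/C_H(M)$ maps onto $L$. By minimality, the kernel of $H\to L$ is $\Phi(H)$. Hence every proper normal subgroup of $H$ lies in $\Phi(H)$, and $H$ is perfect.

For a prime $\ell\ne r$, the group $H$ acts on the Frattini quotient of $O_\ell(H)$ through a subgroup of $GL_d(\ell)$. A nontrivial image would map onto $L$, contrary to Larsen–Pink. So $H$ induces an $\ell$-group of automorphisms on $O_\ell(H)$. Being perfect, it centralizes $O_\ell(H)$.

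Thus $H/O_r(H)$ is a perfect central extension of $L$, and so is $PSL_2(r)$ or $SL_2(r)$.

### Step 3: A chain of centralizers

The group $X$ acts on each $V_p=O_p(G)/\Phi(O_p(G))$. The subgroup $O_r(X)$ acts faithfully on $\bigoplus_{p\ne r}V_p$, because by coprime action the preimage of its kernel is a nilpotent normal subgroup of $G$. Hence the kernel of $X$ on this sum centralizes $O_r(X)$, and so centralizes $M$. Therefore $H$ acts nontrivially on some $V_p$ with $p\ne r$. The kernel of this action lies in $\Phi(H)$.

Let $P$ be a Sylow $r$-subgroup of $H$. Let $t$ be the product of the primes dividing $r-1$ other than $2$ and $p$. By Step 2, $N_H(P)$ contains a cyclic group $T$ of order $t$ acting faithfully on $P/O_r(H)\cong C_r$.

Let $Z$ be a minimal $T$-invariant subgroup of $P$ not contained in $O_r(H)$. Maschke's theorem applied to $Z/\Phi(Z)$ shows that $Z$ is cyclic. The $r'$-group $T$ acts faithfully on the cyclic $r$-group $Z$, so it permutes the nontrivial characters of $Z$ freely.

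Since $Z\not\le\Phi(H)$, it has an eigenvector with nontrivial character in $V_p\otimes\overline{\mathbb F}_p$. The $T$-translates of this vector span a regular $T$-module. So a strict chain of subgroups of $T$ has a strict chain of fixed spaces in $V_p$.

Lift $T$ to a cyclic $p'$-subgroup of $G$. By coprime action, fixed points in $V_p$ lift to fixed points in $O_p(G)$. We obtain a strict chain of centralizers in $G$ of length $\omega(t)$. Hence $\omega(r-1)\le\omega(t)+2\le k+2$. ∎
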